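\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\h}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ftu}{\{f_i\}_{i=1}^{\infty}}
\newcommand{\gtu}{\{g_i\}_{i=1}^{\infty}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\medskip\noindent{\bf Proof:}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{Frames containing no complete minimal subfamily, and the perturbations
that produce them.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Casazza and Christensen found a tight frame, norm-bounded below, which contains
no Riesz basis. We show that a Parseval frame with prescribed norms
$\|f_i\|^2=d_i$ can be chosen to contain no complete minimal subfamily at all,
provided that $\sum\min(d_i,1-d_i)=\infty$. If the sum converges, every
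Parseval frame with these norms contains a Riesz basis. We also give a
real-valued wavelet frame for $L^2(\R)$ without complete minimal subfamilies.

We then find the exact range of the two perturbation theorems of Casazza and
Christensen. The compact operators are the only perturbations which always
preserve the presence of a Riesz basis. A tight frame keeps a Riesz basis
under all Paley-Wiener perturbations if and only if it consists of a Riesz
basis and a family with compact pre-frame operator. In both cases, failure of
the condition allows every complete minimal subfamily to be destroyed.
\end{abstract}

\section{Introduction.}
Frames, introduced by Duffin and Schaeffer [DS], give stable expansions in a
Hilbert space without asking that the coefficients be unique. In finite
dimensions one can always discard vectors until a basis remains. In infinite
dimensions this fails, and one is led to three questions:

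\medskip\noindent
1) how little independence can the complete subfamilies of a frame have?\\
2) which conditions on the norms of a tight frame force it to contain a basis?\\
3) exactly which perturbations preserve the presence of a Riesz basis?

\medskip
Casazza and Christensen [CC1, Proposition 4] constructed a tight frame,
norm-bounded below, which contains no Riesz basis. Seip [Se2] found frames of
exponentials with no Riesz basis. The frame of [CC1] does not even contain a
Schauder basis [CC2], and Vershynin [V] constructed a frame with no basis with
brackets. All these kinds of bases, in any ordering, are complete and minimal.
The frames of [CC1] and [V] do contain complete minimal subfamilies; see the
proof of Proposition 12 b).

In section 2 we answer the first two questions together. Whenever
$0\le d_i<1$ and $\sum\min(d_i,1-d_i)=\infty$, we construct a Parseval frame
with $\|f_i\|^2=d_i$ in which every complete subfamily stays complete after
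any finite number of its elements are deleted. The condition on the norms is
necessary, already for the absence of a Riesz basis. The simplest instance of
the construction starts from an orthonormal basis $\{e_v\}$ indexed by the
finite binary words, and puts
$$f_\emptyset=0,\qquad f_{v0}=\tfrac12(f_v+e_v),\qquad
f_{v1}=\tfrac12(f_v-e_v).\eqno(1)$$
It was asked in [CC1] whether frames without a Riesz basis can be found among
structured frames. For wavelet frames we answer this in the same strong form.

Some of this has precursors. Over the complex field, the bare existence of a
frame with no complete minimal subfamily can be read off from Bergman space
theory, and we do not claim it. The normalized reproducing kernels along a
sampling sequence [Se1] form a frame, and multiplication by $z-\lambda$ adds a
point to any zero set. That argument does not prescribe the norms of a Parseval
frame, and it has no direct real analogue. We use instead the space of flows of
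finite energy on a tree, which is familiar from the theory of spanning forests
[BLPS, L]. The series $\sum\min(d_i,1-d_i)$ comes from Kadison's description of
the diagonals of projections [K].

Section 3 treats the third question. By [CC1, Theorems 10 and 12], a Riesz
basis and the excess survive compact perturbations, and they survive
Paley-Wiener perturbations when the excess is finite. An example in [CC1] shows
that infinite excess can cause trouble. We prove the converse of the first
theorem, and in the second we replace finite excess by a condition which, for
tight frames, is necessary and sufficient. Finally we show that every frame is
arbitrarily close to one containing a Riesz basis.

\section{Frames containing no complete minimal subfamily.}
Throughout, $\h$ is a separable infinite-dimensional Hilbert space, real or
complex. A countable family $\{f_i\}_{i\in I}$ is a {\it frame} with bounds
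$A,B>0$ if
$$A\|h\|^2\le\sum_{i\in I}|\ip h{f_i}|^2\le B\|h\|^2,\qquad h\in\h .$$
It is {\it tight} if one can take $A=B$, and {\it Parseval} if one can take
$A=B=1$. We write $\{e_i\}$ for the standard basis of $\ell^2(I)$. The
{\it pre-frame operator} $T:\ell^2(I)\to\h$ is given by $Te_i=f_i$, and
$T_\sigma$ is its restriction to $\ell^2(\sigma)$. The subfamily indexed by
$\sigma$ is a {\it Riesz basis} if $T_\sigma$ is invertible. In that case the
number of indices outside $\sigma$ is the {\it excess}; it equals
$\dim\ker T$ [H]. If $P$ is the orthogonal projection onto a closed subspace
$X\subseteq\ell^2(I)$, then $\{Pe_i\}$ is a Parseval frame for $X$, which we
call its {\it coordinate frame}.

A family is {\it complete} if its span is dense, and {\it minimal} if no
element lies in the closed span of the others. A complete minimal family is
called {\it exact}. We call a frame {\it totally redundant} if each complete
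subfamily remains complete when finitely many elements are deleted. Such a
frame has no exact subfamily. Two observations follow directly from the
definitions.

\medskip\noindent
(i) A Parseval frame remains Parseval, and a totally redundant frame remains
totally redundant, if each element $g$ is replaced by a set of non-zero
multiples $c_jg$ with $\sum|c_j|^2=1$, or if zero vectors are added.

\medskip\noindent
(ii) Suppose that a frame is the union of a totally redundant frame for a
subspace $Y\ne\{0\}$ and a frame for $Y^\perp$. Then it has no exact subfamily,
because the part of such a subfamily lying in the first frame would be exact
in $Y$.

\st{Theorem 1:}{\it Let $\{d_i\}_{i=1}^\infty\subseteq[0,1]$.

\smallskip\noindent
a) If $\sum\min(d_i,1-d_i)<\infty$, then every Parseval frame with
$\|f_i\|^2=d_i$ contains a Riesz basis.

\smallskip\noindent
b) If $\sum\min(d_i,1-d_i)=\infty$, then $\h$ has a Parseval frame with
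$\|f_i\|^2=d_i$ which has no exact subfamily. If all $d_i<1$, the frame can be
chosen totally redundant.}

\medskip
The last restriction is unavoidable, since a unit vector in a Parseval frame
is orthogonal to all the other elements. Taking $d_i=1/A$ and rescaling, we get
a totally redundant tight frame of unit vectors with any given bound $A>1$.
For $A=1$ a tight frame of unit vectors is an orthonormal basis.

The proof is divided into several lemmas. The idea is to index the frame by a
tree in such a way that the frame coefficients of a vector form a flow. A flow
of finite energy cannot escape along a single path, so it has to branch at
arbitrarily deep levels. Two of its branches can then be joined into a new flow
which avoids any given finite set. The first lemma is a standard Fredholm
argument, implicit in [H] and [CC1].

\st{Lemma 2:}{\it Let $\{f_i\}$ be a frame, and suppose that $T_\sigma$ has
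closed range of finite codimension $p$ and kernel of finite dimension $q$. Then
a Riesz basis is obtained from $\{f_i\}_{i\in\sigma}$ by adjoining $p$ elements
of the frame and deleting $q$ elements.}

\pf By completeness, $p$ of the $f_i$ form a basis modulo the range of
$T_\sigma$. Adjoining them makes the operator surjective and leaves the kernel
unchanged. If $c$ is in the kernel and $c_j\neq0$, then deleting $f_j$ keeps
the operator surjective and lowers the dimension of the kernel by one. Repeat
this $q$ times.\eop

By a {\it tree} we mean a countable set $V$ in which each vertex $v$ has an
integer level $|v|$, at most one parent, and a finite non-empty set $C(v)$ of
children, all of level $|v|+1$. A {\it flow} is a scalar function $\theta$ on
$V$ such that
$$\theta(v)=\sum_{w\in C(v)}\theta(w),\qquad v\in V.$$

\st{Lemma 3:}{\it Let $\theta\ne0$ be a flow with
$\sum_{|v|\ge1}|\theta(v)|^2<\infty$, and let $n\ge0$. There are a constant $M$
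and a flow $\theta'\neq0$ such that $|\theta'|\le M|\theta|$ and $\theta'$
vanishes on all levels $\le n$.}

\pf Each vertex in the support of $\theta$ has a child in the support. We can
therefore follow an infinite descending path in the support, starting at a
level $\ge n$. If every vertex of the path had only one child in the support,
$\theta$ would be a non-zero constant along the path, contrary to square
summability. So some vertex of level $\ge n$ has two children $w,w'$ in the
support. Put $\theta'=\theta/\theta(w)$ on $w$ and its descendants,
$\theta'=-\theta/\theta(w')$ on $w'$ and its descendants, and $\theta'=0$
elsewhere. This is a flow, because the values $1$ and $-1$ cancel at the common
parent.\eop

Now let $V$ be a tree in which all vertices descend from a root $o$ of level
$0$, and put $V'=V\setminus\{o\}$. Suppose that we are given $\delta>0$ and
numbers $p_w,q_w$, $w\in V'$, with
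$$p_w>0,\qquad\sum_{w\in C(v)}p_w=1,\qquad\delta\le q_w<1 .$$
Let $u_v=\sum_{w\in C(v)}\sqrt{p_w}\,e_w$, and let $E_v$ be the orthogonal
complement of this unit vector in $\ell^2(C(v))$. We work in the space
$$E=\bigoplus_{v\in V}E_v\subseteq\ell^2(V').$$
For $w\in C(v)$, the projection of $e_w$ onto $E_v$ is
$s_w=e_w-\sqrt{p_w}\,u_v$. For equal weights these are the vectors used in
[CC1, Lemma 5]. There the blocks are kept orthogonal; here we link each block
to its parent. Starting with $y_o=0$, define for $w\in C(v)$
$$x_w=s_w+\sqrt{p_w}\,y_v,\qquad f_w=\sqrt{q_w}\,x_w,\qquad
y_w=\sqrt{1-q_w}\,x_w .$$
The vector $y_v$ lies in the sum of the spaces belonging to the proper
ancestors of $v$, so it is orthogonal to $E_v$. Hence
$$\|x_w\|^2=1-p_w+p_w\|y_v\|^2 .\eqno(2)$$
If $h\in E$ has component $h_v$ in $E_v$, then in $\ell^2(C(v))$
$$\{\ip h{x_w}\}_{w\in C(v)}=h_v+\ip h{y_v}\,u_v .\eqno(3)$$

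\st{Lemma 4:}{\it $\{f_w\}_{w\in V'}$ is a Parseval frame for $E$.}

\pf The two terms on the right of (3) are orthogonal, so
$$\sum_{w\in C(v)}\left(|\ip h{f_w}|^2+|\ip h{y_w}|^2\right)
=\|h_v\|^2+|\ip h{y_v}|^2 .$$
Summing over the vertices of level less than $n$, we obtain
$$\sum_{1\le|w|\le n}|\ip h{f_w}|^2+\sum_{|w|=n}|\ip h{y_w}|^2
=\sum_{|v|<n}\|h_v\|^2 .$$
In particular $\sum|\ip h{f_w}|^2<\infty$. Since
$|\ip h{y_w}|^2\le\delta^{-1}|\ip h{f_w}|^2$, the second sum on the left tends
to $0$ as $n\to\infty$. The right side tends to $\|h\|^2$.\eop

\st{Lemma 5:}{\it If $1-q_w\ge p_w$ for all $w$, then $\{f_w\}_{w\in V'}$ is
totally redundant.}

\pf Put $R_o=1$ and, for $w\in C(v)$,
$$R_w=(1-q_w)R_v/p_w,\qquad r_w=q_wR_v/p_w .$$
The hypothesis gives $R_w\ge R_v\ge1$, and hence $r_w\ge\delta$. For $h\in E$
define $\theta_h(v)=\ip h{y_v}/\sqrt{R_v}$. Then $\theta_h(o)=0$ and
$$\theta_h(w)=\sqrt{p_w/R_v}\,\ip h{x_w}=\ip h{f_w}/\sqrt{r_w},\qquad
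w\in C(v).\eqno(4)$$
Taking the inner product of (3) with $u_v$ shows that $\theta_h$ is a flow. By
Lemma 4 its {\it energy} $\sum_{w\in V'}r_w|\theta_h(w)|^2$ equals $\|h\|^2$.

Conversely, every flow $\theta$ of finite energy with $\theta(o)=0$ is of this
form. Indeed, put $\xi(w)=\sqrt{R_v/p_w}\,\theta(w)$ for $w\in C(v)$. Since
$R_v/p_w\le r_w/\delta$, we have $\xi\in\ell^2(V')$. Let $h$ be the projection
of $\xi$ onto $E$. The flow condition says that
$\ip\xi{u_v}=\sqrt{R_v}\,\theta(v)$. So if $\theta_h(v)=\theta(v)$, the right
side of (3) is the restriction of $\xi$ to $C(v)$, and (4) gives
$\theta_h=\theta$ on $C(v)$. By induction from the root, $\theta_h=\theta$.

Now let $\{f_w\}_{w\in\sigma}$ be complete and let $\Phi$ be finite. Suppose
that $h\ne0$ is orthogonal to $f_w$ for all $w\in\sigma\setminus\Phi$. The flow
$\theta_h$ is non-zero, vanishes on $\sigma\setminus\Phi$, and is square
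summable because $r_w\ge\delta$. Apply Lemma 3 with $n$ larger than all levels
in $\Phi$. We get a non-zero flow of finite energy which vanishes at $o$ and on
all of $\sigma$. It equals $\theta_{h'}$ for some $h'\ne0$. By (4), $h'$ is
orthogonal to $\{f_w\}_{w\in\sigma}$, a contradiction.\eop

The binary tree with $p_w=q_w=1/2$ gives the frame (1), indexed by the
non-empty words. To obtain prescribed norms we let the tree depend on them.

\st{Lemma 6:}{\it Suppose that $0<\delta\le D_n<1$ for $n\in\N$ and that
$\sum(1-D_n)=\infty$. Then $\h$ has a totally redundant Parseval frame with
$\|f_n\|^2=D_n$.}

\pf Divide $\N=\{1,2,\dots\}$ into consecutive finite intervals
$C(0),C(1),\dots$ such that
$$M_v:=\sum_{w\in C(v)}(1-D_w)\ge2 .$$
The elements of $C(v)$ are larger than $v$, so this makes $\{0\}\cup\N$ a tree
with root $0$. Put $p_w=(1-D_w)/M_v$ for $w\in C(v)$.

We choose the $q_w$ recursively. Suppose that $y_v$ has been defined and that
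$\|y_v\|\le1$. For $w\in C(v)$, (2) gives $1-p_w\le\|x_w\|^2\le1$. Therefore
$$\|x_w\|^2-D_w\ge1-D_w-p_w=(M_v-1)p_w\ge p_w .$$
Put $q_w=D_w/\|x_w\|^2$. Then $q_w\ge\delta$, $1-q_w\ge p_w$,
$\|f_w\|^2=D_w$ and $\|y_w\|\le1$. Lemmas 4 and 5 apply. Each $C(v)$ has at
least two elements, so $E$ is infinite-dimensional and can be identified with
$\h$.\eop

\st{Proof of Theorem 1:} a) Let $\sigma=\{i:d_i>1/2\}$. The operators
$I-T_\sigma T_\sigma^*$ and $I-T_\sigma^*T_\sigma$ are positive, with finite
traces $\sum_{i\notin\sigma}d_i$ and $\sum_{i\in\sigma}(1-d_i)$. So they are
compact, $T_\sigma$ is Fredholm, and Lemma 2 applies. (For the case
$\sum(1-d_i)<\infty$, see [BB].)

b) Indices with $d_i=0$ receive zero vectors. Indices with $d_i=1$ receive an
orthonormal basis of a separate orthogonal summand. By (i) and (ii), it is thus
enough to find a totally redundant frame when $0<d_i<1$ for all $i$.

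We partition $\N$ into groups. Each index with $d_i>1/4$ forms a group by
itself. Let $J$ be the set of the remaining indices. If
$\sum_{i\in J}d_i=\infty$, divide $J$ into consecutive finite groups, each with
sum in $(1/4,1/2]$. If $\sum_{i\in J}d_i<\infty$, divide $J$ into finitely many
groups with sums at most $1/2$, using a tail of $J$ and single indices. In this
second case the hypothesis gives $\sum_{i\notin J}(1-d_i)=\infty$.

In both cases the group sums $D_n$ satisfy the assumptions of Lemma 6. Let
$\{g_n\}$ be the resulting frame, and put $f_i=\sqrt{d_i/D_n}\,g_n$ for $i$ in
the $n$th group. By (i), this frame has the required properties.\eop

Theorem 1 becomes false if minimality is weakened to independence for square
summable coefficients. This is a consequence of Lyons' completeness theorem for
determinantal measures [L, Theorem 7.11], applied to a subspace and to its
orthogonal complement. We need it in section 3, and include a direct proof.

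\st{Proposition 7:}{\it Every frame $\ftu$ has a complete subfamily
$\{f_i\}_{i\in\sigma}$ for which $T_\sigma$ is injective.}

\pf Let $\{f_i'\}$ be the coordinate frame of $\ker T$. For a finite set $S$,
the family $\{f_i\}_{i\in S}$ is linearly independent if and only if no
non-zero vector of $\ker T$ is supported in $S$, that is, if and only if
$\{f_i'\}_{i\notin S}$ is complete in $\ker T$. In the same way, for a finite
set $D$, the family $\{f_i'\}_{i\in D}$ is linearly independent if and only if
no non-zero vector in the range of $T^*$ is supported in $D$, that is, if and
only if $\{f_i\}_{i\notin D}$ is complete.

Start with $S=D=\emptyset$ and enlarge these finite sets in turn, keeping them
disjoint and keeping both families independent. At stage $n$, completeness of
$\{f_i\}_{i\notin D}$ allows us to enlarge $S$ until the span of
$\{f_i\}_{i\in S}$ comes within $1/n$ of each of $f_1,\dots,f_n$. Then we
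enlarge $D$ to do the same for $f_1',\dots,f_n'$. Let $\sigma$ be the union of
the sets $S$. Then $\{f_i\}_{i\in\sigma}$ is complete, and
$\{f_i'\}_{i\notin\sigma}$ is complete in $\ker T$. The latter means that
$T_\sigma$ is injective.\eop

Lemma 3 also applies to the tree of dyadic intervals, and there it produces
wavelets. For a real number $s$, let $\Lambda^s$ be the Fourier multiplier with
symbol $|\xi|^s$.

\st{Theorem 8:}{\it Let $0<s<1/2$ and $\psi=\Lambda^s{\bf 1}_{[0,1)}$. Then
$\psi$ is real-valued, and $\{2^{j/2}\psi(2^jx-k)\}_{j,k\in\mathbb Z}$ is a
totally redundant frame for $L^2(\R)$.}

\pf The function $\psi$ is real because the symbol is real and even. For the
dyadic interval $I=[k2^{-j},(k+1)2^{-j})$, write
$\varphi_I(x)=2^{j/2}\varphi(2^jx-k)$, and let $I',I''$ be the left and right
halves of $I$. Let $\chi={\bf 1}_{[0,1/2)}-{\bf 1}_{[1/2,1)}$,
$\gamma=\Lambda^s\chi$ and $\tilde\gamma=\Lambda^{-s}\chi$. Then
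$$\psi_I=|I|^{s-1/2}\Lambda^s{\bf 1}_I,\qquad
\gamma_I=|I|^s\Lambda^s\chi_I=2^{s-1/2}(\psi_{I'}-\psi_{I''}),\qquad
\tilde\gamma_I=|I|^{-s}\Lambda^{-s}\chi_I .$$

The frame property amounts to the classical description of Sobolev spaces of
small order by the Haar system; here is the argument. With
$\epsilon=\min(s,1/2-s)$, each of the functions
$\varphi=\psi,\gamma,\tilde\gamma$ satisfies
$$|\hat\varphi(\xi)|\le C\min(|\xi|^\epsilon,|\xi|^{-1/2-\epsilon}).$$
Let $h_m$ be the part of $h\in L^2(\R)$ with frequencies
$2^m\le|\xi|<2^{m+1}$. Periodization and the Cauchy-Schwarz inequality give
$$\sum_{|I|=1}|\ip{h_m}{\varphi_I}|^2\le\|h_m\|^2\,\sup_\xi
\sum_{l\in\mathbb Z,\ 2^m\le|\xi+l|<2^{m+1}}|\hat\varphi(\xi+l)|^2
\le C'4^{-\epsilon|m|}\|h_m\|^2 .$$
By dilation, the same estimate holds for $|I|=2^{-j}$ with $|m-j|$ in place of
$|m|$. The triangle inequality in $m$ and Young's convolution inequality now
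give the upper frame condition for all three systems.

The Haar system $\{\chi_I\}$ is an orthonormal basis. Hence $\{\gamma_I\}$ and
$\{\tilde\gamma_I\}$ are biorthogonal, and
$\sum_I\ip h{\gamma_I}\ip{\tilde\gamma_I}{h'}=\ip h{h'}$ whenever $\hat h$ and
$\hat h'$ have compact support away from $0$. By density this holds for all
$h,h'$. So $\{\gamma_I\}$ is a Riesz basis, and the formula for $\gamma_I$
above gives the lower frame bound for $\{\psi_I\}$.

Give $I$ the level $j$ and the children $I',I''$. For $h\in L^2(\R)$, the
function $\theta_h(I)=\ip h{\Lambda^s{\bf 1}_I}$ is a flow with finite energy
$$\sum_I|I|^{2s-1}|\theta_h(I)|^2=\sum_I|\ip h{\psi_I}|^2 .$$
Conversely, let $\theta$ be a flow of finite energy. Since $\{\gamma_I\}$ is a
Riesz basis, there is an $h$ with
$\ip h{\gamma_I}=|I|^{s-1/2}(\theta(I')-\theta(I''))$ for all $I$. The flow
$\theta-\theta_h$ takes equal values on the two halves of each interval, so its
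value doubles on passing from an interval to its parent. A non-zero value would
therefore give infinite energy along the chain of ancestors. Hence
$\theta=\theta_h$. Since $|I|^{2s-1}\ge1$ for $|I|\le1$, Lemma 3 applies, and
the last paragraph of the proof of Lemma 5 finishes the argument.\eop

\noindent{\bf Remark:} The question in [CC1] also mentions Weyl-Heisenberg
frames and frames of translates. We do not know whether these can be totally
redundant. Nor do we address the finite-dimensional problem of how well
conditioned the best basis in a Parseval frame must be; see [Su] for its
present state.

\section{Perturbations preserving a Riesz basis.}
For two families $\ftu$ and $\gtu$, let $K$ be the {\it perturbation operator},
$Ke_i=f_i-g_i$. We write $T$ and $G=T-K$ for the pre-frame operators. The
following lemma carries the frames of section 2 over to an arbitrary
non-compact operator.

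\st{Lemma 9:}{\it Let $L:\ell^2(J)\to\h$ be bounded and not compact. Then $L$
is bounded below on an infinite-dimensional closed subspace
$X\subseteq\ell^2(J)$ whose coordinate frame is totally redundant.}

\pf Since $L$ is not a norm limit of operators of finite rank, there is a $c>0$
such that its restriction to the complement of any finite set of coordinates
has norm greater than $c$. So we can find unit vectors $\eta_n$ with disjoint
finite supports and $\|L\eta_n\|\ge c$. The sequence $L\eta_n$ tends weakly to
$0$. Passing to a subsequence, we may assume that
$$\sum_{m,n:\ m\ne n}|\ip{L\eta_m}{L\eta_n}|\le c^2/2 .$$
Then $L$ is bounded below on the closed span of the $\eta_n$.

Let $\{\phi_n\}$ be a totally redundant Parseval frame for $\h$, and let $X$ be
the range of the isometry $Uh=\sum_n\ip h{\phi_n}\eta_n$. The coordinate frame
of $X$ is $\{UU^*e_i\}$. Here $U^*e_i=\overline{\eta_n(i)}\,\phi_n$ if $i$ is
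in the support of $\eta_n$, and $U^*e_i=0$ if $i$ is in none of the supports.
Now use (i).\eop

\st{Theorem 10:}{\it For a bounded operator $K:\ell^2(\N)\to\h$, the following
are equivalent.

\smallskip\noindent
a) $K$ is compact.

\smallskip\noindent
b) Whenever $\ftu$ is a frame containing a Riesz basis and
$\{f_i-Ke_i\}_{i=1}^\infty$ is a frame, the latter contains a Riesz basis.

\smallskip\noindent
c) Whenever $\ftu$ is a frame containing a Riesz basis and
$\{f_i-Ke_i\}_{i=1}^\infty$ is a frame, the latter contains an exact
subfamily.}

\pf That a) implies b) is due to Casazza and Christensen [CC1, Theorem 10]; it
also follows from Lemma 2. Clearly b) implies c).

Suppose that $K$ is not compact. Let $J$ be the set of even integers or the set
of odd integers, chosen so that the restriction $K_J$ is not compact. By Lemma
9, $K$ is bounded below on an infinite-dimensional closed subspace of
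$\ell^2(J)$. Inside it choose a closed subspace $X$ of infinite dimension and
infinite codimension. Then $Y=KX$ is closed and has infinite dimension and
codimension in $\h$. Let $W:\ell^2(J)\to\h$ be a partial isometry with kernel
$X$ and range $Y^\perp$, and fix $M>\|K\|$.

Put $g_i=MWe_i$ for $i\in J$, and let $\{g_i\}_{i\notin J}$ be a totally
redundant frame for $Y$. By (ii), the frame $\gtu$ has no exact subfamily. Let
$f_i=g_i+Ke_i$. As a map from $X\oplus X^\perp$ to $Y\oplus Y^\perp$,
$$T_J=MW+K_J=\begin{pmatrix}K|_X&*\\0&MW+P_{Y^\perp}K\end{pmatrix},$$
where $P_{Y^\perp}$ is the projection onto $Y^\perp$. Both diagonal entries are
invertible, the second because $W:X^\perp\to Y^\perp$ is unitary and
$M>\|K\|$. So $\{f_i\}_{i\in J}$ is a Riesz basis. Since $T$ is bounded, $\ftu$
is a frame, and c) fails.\eop

Next we fix the frame and vary the perturbation. Let $\ftu$ have lower bound
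$A$. The Paley-Wiener condition asks for $\lambda,\mu\ge0$ such that
$$\|Kc\|\le\lambda\|Tc\|+\mu\|c\|\quad\mbox{for all finite sequences }c,\qquad
\lambda+\mu/\sqrt A<1 .\eqno(5)$$
By a theorem of Christensen [C], it implies that $\gtu$ is a frame. We also use
the following condition, which is unchanged when an invertible operator is
applied to both families: for some $\kappa<1$,
$$\sum_i|\ip h{f_i-g_i}|^2\le\kappa\sum_i|\ip h{f_i}|^2,\qquad h\in\h .
\eqno(6)$$
For a tight frame with bound $A$, each of (5) and (6) just says that
$\|K\|<\sqrt A$.

\st{Theorem 11:}{\it Let $\ftu$ be a frame containing the Riesz basis
$\{f_i\}_{i\in\sigma}$, and let $\tau=\N\setminus\sigma$.

\smallskip\noindent
a) If $T_\tau$ is compact, then every family $\gtu$ satisfying (5) or (6) is a
frame containing a Riesz basis, with the same excess as $\ftu$.

\smallskip\noindent
b) If $T_\tau$ is not compact, there is a frame $\gtu$ which satisfies (6) and
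has no exact subfamily.

\smallskip\noindent
In particular, if $\ftu$ is tight, then all its Paley-Wiener perturbations
contain a Riesz basis if and only if $T_\tau$ is compact.}

\pf a) If (6) holds, apply $(TT^*)^{-1/2}$ to both families. The first becomes
a Parseval frame, and (6) becomes (5). So we may assume (5).

Choose $0<A'<A$ with $\rho:=\lambda+\mu/\sqrt{A'}<1$. The operator
$T_\sigma T_\sigma^*=TT^*-T_\tau T_\tau^*$ is a compact perturbation of an
operator $\ge AI$. Its spectral subspace for $[0,A')$ is therefore
finite-dimensional. The same holds for $T_\sigma^*T_\sigma$, which is unitarily
equivalent to it because $T_\sigma$ is invertible. Thus
$\|T_\sigma c\|\ge\sqrt{A'}\,\|c\|$ on a closed subspace of finite codimension
in $\ell^2(\sigma)$, and on this subspace (5) gives
$\|Kc\|\le\rho\|T_\sigma c\|$. It follows that $K_\sigma T_\sigma^{-1}$ is the
sum of an operator of norm at most $\rho$ and an operator of finite rank. Hence
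$$G_\sigma=(I-K_\sigma T_\sigma^{-1})T_\sigma$$
is Fredholm of index $0$. Lemma 2 applies with $p=q$, so $\gtu$ contains a
Riesz basis and the excess is unchanged.

b) By Lemma 9, $T$ is bounded below on a closed subspace
$X_2\subseteq\ell^2(\tau)$ whose coordinate frame is totally redundant. The
space $Y=TX_2$ is closed. Put
$$X_1=T_\sigma^{-1}(Y^\perp)\subseteq\ell^2(\sigma),\qquad X=X_1\oplus X_2 .$$
Then $T$ maps $X$ isomorphically onto $\h$. Let $Q$ be the orthogonal
projection onto $X$, and define $g_i=TQe_i$. The frame $\{Qe_i\}$ is the union
of the coordinate frames of $X_1$ and $X_2$, so by (ii) it has no exact
subfamily. Its isomorphic image $\gtu$ is therefore a frame with no exact
subfamily. Finally $K=T(I-Q)$, and so
$$KK^*=TT^*-GG^* .$$
If $A_g$ is a lower bound for $\gtu$ and $B$ is an upper bound for $\ftu$, this
gives (6) with $\kappa=1-A_g/B$.\eop

Part a) contains the preservation of finite excess in [CC1, Theorem 12], where
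$T_\tau$ has finite rank. For frames which are not tight, (6) cannot be
replaced by (5) in b). For example, the frame
$\{e_1,e_2,e_2,e_3,e_3,\dots\}$ has optimal lower bound $A=1$, and (5) turns
the orthonormal basis inside it into a Riesz basis.

We end with perturbations in the opposite direction. In [CC1], one particular
frame without a Riesz basis is shown to be a limit of frames containing one.
Part a) below shows that this is true of every frame, so that the frames
containing a Riesz basis form an open dense set for the norm $\|K\|$. Related
results, in which the size of a perturbation is measured by
$\sup_i\|f_i-g_i\|$, are given in [CH]. Part b), together with Theorem 1, shows
that compact perturbations do not preserve the presence of an exact subfamily.

\st{Proposition 12:}{\it Let $\ftu$ be a frame and let $\epsilon>0$.

\smallskip\noindent
a) There is a frame $\gtu$ containing a Riesz basis, with $\|K\|\le\epsilon$.

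\smallskip\noindent
b) There is a frame $\gtu$ containing an exact subfamily, with
$\sum\|f_i-g_i\|^2\le\epsilon^2$.}

\pf a) Take $\sigma$ from Proposition 7. Since $T_\sigma$ is injective with
dense range, $U$ is unitary in the polar decomposition
$T_\sigma=U|T_\sigma|$. Put $g_i=f_i+\epsilon Ue_i$ for $i\in\sigma$, and
$g_i=f_i$ otherwise. Then $G_\sigma=U(|T_\sigma|+\epsilon I)$ is invertible.

b) We may assume that $\epsilon<\sqrt A$. Let $\{\phi_n\}$ be an orthonormal
basis of $\h$. Choose finitely supported sequences $b_n$ with
$\sum\|T^*\phi_n-b_n\|^2\le\epsilon^2$, and define $G$ by $G^*\phi_n=b_n$. Then
$K$ has Hilbert-Schmidt norm at most $\epsilon$, so $\gtu$ is a frame.
Moreover, the finitely supported sequences are dense in the range $X$ of $G^*$.
We show that any frame with this last property has an exact subfamily. (The
frames of [CC1] and [V] have it.)

We enlarge disjoint finite sets $S$ and $D$, initially empty, so that after
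each stage
\begin{itemize}
\item $\{g_i\}_{i\in S}$ is linearly independent;
\item no non-zero element of $X$ is supported in $D$;
\item for each $j\in S$, some $a_j\in X$ is supported in $D\cup\{j\}$ and has
$a_j(j)=1$.
\end{itemize}
By the second property, $\{g_i\}_{i\notin D}$ is complete. At stage $n$ we can
therefore enlarge $S$, preserving independence, until the span of
$\{g_i\}_{i\in S}$ comes within $1/n$ of each of $\phi_1,\dots,\phi_n$.

Now treat the new indices $j\in S$ one at a time. By independence, restriction
to $S$ maps $X$ onto $\ell^2(S)$. By density, it also maps the finitely
supported elements of $X$ onto $\ell^2(S)$. Among those which restrict to
$e_j$, choose $a_j$ with the fewest non-zero entries outside $D$. Add its
support, except for $j$, to $D$. The second property persists. Indeed, suppose
that $0\neq b\in X$ is supported in the new set $D$. Then $b(l)\ne0$ for some
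$l$ outside the old set, and $a_j-(a_j(l)/b(l))\,b$ contradicts the choice of
$a_j$.

Let $\sigma$ be the union of the sets $S$. The family $\{g_i\}_{i\in\sigma}$ is
complete, and $\sigma$ is disjoint from all the sets $D$. Writing
$a_j=G^*h_j$, we have $\ip{h_j}{g_i}=\delta_{ij}$ for $i,j\in\sigma$. So the
family is minimal.\eop

\begin{center}{\large References:}\end{center}
{\parindent0pt\parskip6pt

[BB] Baki\'c, D. and Beri\'c, T.: {\it Finite extensions of Bessel sequences.}
Banach J. Math. Anal. {\bf 9} (2015), no. 4, p. 1--13.

[BLPS] Benjamini, I., Lyons, R., Peres, Y. and Schramm, O.: {\it Uniform
spanning forests.} Ann. Probab. {\bf 29} (2001), p. 1--65.

[CC1] Casazza, P.G. and Christensen, O.: {\it Frames containing a Riesz basis
and preservation of this property under perturbations.} SIAM J. Math. Anal.
{\bf 29} (1998), p. 266--278. Statement numbers refer to arXiv:math/9509215.

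[CC2] Casazza, P.G. and Christensen, O.: {\it Frames and Schauder bases.} In:
Approximation Theory, in Memory of A.K. Varma. Marcel Dekker, 1998.

[C] Christensen, O.: {\it A Paley-Wiener theorem for frames.} Proc. Amer. Math.
Soc. {\bf 123} (1995), p. 2199--2202.

[CH] Christensen, O. and Hasannasab, M.: {\it Completion versus removal of
redundancy by perturbation.} arXiv:2106.00511.

[DS] Duffin, R.J. and Schaeffer, A.C.: {\it A class of nonharmonic Fourier
series.} Trans. Amer. Math. Soc. {\bf 72} (1952), p. 341--366.

[H] Holub, J.: {\it Pre-frame operators, Besselian frames, and near-Riesz bases
in Hilbert spaces.} Proc. Amer. Math. Soc. {\bf 122} (1994), p. 779--785.

[K] Kadison, R.V.: {\it The Pythagorean theorem II. The infinite discrete
case.} Proc. Natl. Acad. Sci. USA {\bf 99} (2002), p. 5217--5222.

[L] Lyons, R.: {\it Determinantal probability measures.} Publ. Math. Inst.
Hautes \'Etudes Sci. {\bf 98} (2003), p. 167--212.

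[Se1] Seip, K.: {\it Regular sets of sampling and interpolation for weighted
Bergman spaces.} Proc. Amer. Math. Soc. {\bf 117} (1993), p. 213--220.

[Se2] Seip, K.: {\it On the connection between exponential bases and certain
related sequences in $L^2(-\pi,\pi)$.} J. Funct. Anal. {\bf 130} (1995),
p. 131--160.

[Su] Sun, B.: {\it Selecting $2\times2$ submatrices with optimally bounded
inverses.} arXiv:2611.34506.

[V] Vershynin, R.: {\it Subsequences of frames.} Studia Math. {\bf 145} (2001),
p. 185--197.

}
\end{document}
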